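\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\Wo}{\mathring{\mathbf{W}}}
\newcommand{\So}{\mathring{\Sigma}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\N}{\bar N}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Heintze-Karcher inequality in a wedge]{A short proof of the Heintze-Karcher inequality\\ for capillary hypersurfaces in a wedge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Heintze-Karcher inequality of Jia, Wang, Xia and Zhang for capillary hypersurfaces in the half-space and in a wedge, including the equality case. Their analysis along the edge is replaced by one observation about a chord of the touching sphere, which treats interior, boundary and corner points at once. The hypersurface may meet the edges of a wedge with more than two faces, which answers a question of these authors. An Alexandrov-type theorem in such wedges follows.
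\end{abstract}

\maketitle

\section{Introduction}

The surface of a weightless liquid drop at rest in a container has constant mean curvature and meets each wall at a constant angle; see Finn \cite{Finn}. Wente \cite{Wente} showed that an embedded drop on a hyperplane is a spherical cap. Drops in a wedge were studied by McCuan \cite{McCuan}, Park \cite{Park} and L\'opez \cite{Lopez}, among others.

One route to such rigidity results is the Heintze-Karcher inequality \cite{HK,Ros},
\[
\int_\Sigma\frac1H\rd A\ge\frac{n+1}{n}|\Omega|,
\]
valid for a closed embedded hypersurface $\Sigma=\partial\Omega\subset\R^{n+1}$ with mean curvature $H>0$. Jia, Wang, Xia and Zhang \cite{JWXZ} found its sharp capillary form in the half-space and in a wedge. Our purpose is to give a simpler proof of their result.

Let $n\ge2$, and let $\N_1,\dots,\N_L\in\R^{n+1}$ be linearly independent unit vectors, $1\le L\le n+1$. Put $P_i=\N_i^\perp$ and
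\[
\W=\{x\in\R^{n+1}:\ip{x}{\N_i}\le0,\ i=1,\dots,L\}.
\]
Following \cite{JWXZ}, we call $\W$ a generalized wedge and the sets $P_i\cap P_j$, $i\neq j$, its edges. For $\vec\theta_0=(\theta_0^1,\dots,\theta_0^L)\in(0,\pi)^L$, let $\bk_0$ be the vector in the span of the $\N_i$ with
\[
\ip{\bk_0}{\N_i}=\cos\theta_0^i,\qquad i=1,\dots,L.
\]
If a hypersurface $\Sigma\subset\W$ has outward unit normal $\nu$, its contact angle $\theta^i\in(0,\pi)$ along $\Sigma\cap P_i$ is defined by $\ip{\nu}{\N_i}=-\cos\theta^i$. We say that $\Sigma$ is $\vec\theta_0$-capillary if $\theta^i\equiv\theta^i_0$ on each of the (possibly empty) sets $\Sigma\cap P_i$. If in addition it lies on a round sphere, it is a $\vec\theta_0$-capillary spherical cap.

\begin{theorem}\label{thm:HK}
Let $\W$ be a generalized wedge and suppose that $|\bk_0|\le1$. Let $\Sigma\subset\W$ be a smooth, compact, embedded hypersurface with $H>0$, which together with $\partial\W$ encloses a bounded domain $\Omega$. If $\theta^i\le\theta_0^i$ on $\Sigma\cap P_i$ for every $i$, then
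\begin{equation}\label{eq:HK}
\int_\Sigma\frac{1+\ip{\nu}{\bk_0}}{H}\rd A\ge\frac{n+1}{n}|\Omega|.
\end{equation}
The two sides are equal exactly when $\Sigma$ is a $\vec\theta_0$-capillary spherical cap.
\end{theorem}

This statement contains the three Heintze-Karcher theorems of \cite{JWXZ}:
\begin{itemize}
\item[(i)] the half-space \cite[Theorem 1.1]{JWXZ}, where $L=1$, $\N_1=-E_{n+1}$ and $\bk_0=-\cos\theta_0\,E_{n+1}$;
\item[(ii)] any $L$, provided that $\Sigma$ avoids the edges \cite[Theorem 1.4]{JWXZ};
\item[(iii)] $L=2$, where $\Sigma$ may meet the edge \cite[Theorem 1.5]{JWXZ}.
\end{itemize}
It also answers the question, raised there after Theorem 1.5, whether $\Sigma$ may meet the edges when $L>2$.

We keep the general plan of \cite{JWXZ}, which goes back to Heintze-Karcher \cite{HK} and Montiel-Ros \cite{MR}. One covers $\Omega$ by the image of the map $\zeta(x,t)=x-t(\nu(x)+\bk_0)$ and applies the area formula. To find a preimage of $y\in\Omega$, one enlarges the sphere of radius $r$ and center $y+r\bk_0$ until it touches $\Sigma$ at a point $x$. Both the map and the spheres are due to \cite{JWXZ}.

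The difficulty is to exclude $x\in\partial\W$. On a face this is done in \cite{JWXZ} by comparing contact angles. On the edge it takes a reduction to dimension three, three configurations of tangent planes, and a pair of trigonometric inequalities in five angles. The same case analysis is used in \cite{JWXZ24} for polytope-type convex domains. Ma, Ma and Yang \cite{MMY} extend the case $L=2$ to anisotropic energies, working with conormal fields on each stratum of $\partial\Sigma$ and an angle monotonicity lemma from \cite{JWXZ23}. Wang and Xia \cite[Section 4.3]{WX} outline a Finsler approach to the half-space case, which also rests on an angle comparison at the boundary.

The new step here is to compare $x$ with the point
\[
z=y+r(\nu(x)+\bk_0)
\]
at which the sphere has outward normal $\nu(x)$. If $z\ne x$, the chord from $x$ to $z$ runs inside the ball, and by the angle condition it starts into the interior of $\W$. Hence it starts into $\Omega$. But it has a positive component along the outward normal $\nu(x)$, which is absurd. So $z=x$, that is, $y=\zeta(x,r)$. This argument does not depend on how many faces pass through $x$, or on whether $\Sigma$ is transversal to the edges. It uses no conormals and no trigonometry.

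As an application we obtain an Alexandrov-type theorem for every $L$. For $L\le2$, see \cite{JWXZ,MMY}.

\begin{corollary}\label{cor:Alex}
Let $\Sigma$ be a smooth, compact, connected, embedded $\vec\theta_0$-capillary hypersurface with corners in a generalized wedge. Suppose that $H$ is constant and $|\bk_0|\le1$, or that the $m$-th mean curvature is constant for some $m\in\{2,\dots,n\}$ and $|\bk_0|<1$. Then $\Sigma$ lies on a round sphere.
\end{corollary}

Section~\ref{sec:2} fixes the setting, Section~\ref{sec:3} proves Theorem~\ref{thm:HK}, and Section~\ref{sec:4} derives the corollary. No result of \cite{JWXZ} is assumed.

\section{Notations and Preliminaries}\label{sec:2}

Let $\Wo$ be the interior of $\W$. As in \cite{JWXZ}, the set $\Omega\subset\Wo$ is bounded and open, and $\Sigma$ is the closure of $\So=\partial\Omega\cap\Wo$. Of the smoothness of $\Sigma$ we need only the following for Theorem~\ref{thm:HK}: $\So$ is a hypersurface with $\Omega$ on exactly one side, its outward normal $\nu$ extends continuously to $\Sigma$, and near each of its points $\Sigma$ is contained in a smooth hypersurface of $\R^{n+1}$. In the equality case we take $\So$ to be connected; Remark~\ref{rem:conn} shows that nothing is lost by this.

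We write $g$ for the induced metric and $h(X,Y)=\ip{D_X\nu}{Y}$ for the second fundamental form. The principal curvatures are $\kappa_1\le\dots\le\kappa_n$, and $H=\sum_j\kappa_j$. Put $\Gamma_i=\Sigma\cap P_i$. Since $\ip{\nu+\bk_0}{\N_i}=\cos\theta_0^i-\cos\theta^i$ on $\Gamma_i$, the angle hypothesis says that $\bk=\bk_0$ satisfies
\begin{equation}\label{eq:bc}
\ip{\nu+\bk}{\N_i}\le0\quad\text{on }\Gamma_i,\qquad i=1,\dots,L.
\end{equation}

The set $\Wo\setminus\Sigma$ is the disjoint union of the open sets $\Omega$ and $\Omega'=\Wo\setminus\overline\Omega$. Hence
\begin{equation}\label{eq:conn}
\text{a connected subset of }\Wo\setminus\Sigma\text{ lies in }\Omega\text{ or in }\Omega'.
\end{equation}
The next lemma records that $\nu$ tells these two sides apart at boundary and corner points as well.

\begin{lemma}\label{lem:side}
Let $x\in\Sigma$, and let $v$ be a vector with $\ip{v}{\N_i}<0$ whenever $x\in P_i$. For small $s>0$, the point $x+sv$ lies in $\Omega'$ if $\ip{v}{\nu(x)}>0$, and in $\Omega$ if $\ip{v}{\nu(x)}<0$.
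\end{lemma}

\begin{proof}
Choose a ball $U$ about $x$ in which $\ip{v}{\nu}$ keeps its sign and each line parallel to $v$ meets $\Sigma$ at most once. For small $s>0$ we have $x+sv\in (U\cap\Wo)\setminus\Sigma$. If $x'\in\So$ is close to $x$, the segment $(x',x'+sv]$ lies in $\Wo\setminus\Sigma$. It starts on the asserted side, and stays there by \eqref{eq:conn}. Now let $x'\to x$.
\end{proof}

\section{Heintze-Karcher Inequality in a Wedge}\label{sec:3}

Assume that $H>0$. Then $\kappa_n\ge H/n>0$, so the set
\[
Z=\{(x,t)\in\Sigma\times\R:\ 0\le t\le1/\kappa_n(x)\}
\]
is compact. For $\bk\in\R^{n+1}$ put $\zeta_\bk(x,t)=x-t(\nu(x)+\bk)$.

\begin{proposition}\label{prop:cover}
If $|\bk|\le1$ and \eqref{eq:bc} holds, then $\Omega\subset\zeta_\bk(Z)$.
\end{proposition}

\begin{proof}
Fix $y\in\Omega$. Let $B_r$ be the closed ball of radius $r$ and center $y+r\bk$; it contains $y$. Suppose first that some $B_r$ meets $\Sigma$. This is automatic if $|\bk|<1$, because the balls then exhaust $\R^{n+1}$.

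Let $r>0$ be the least such radius and take $x\in\Sigma\cap B_r$. The interior $\mathring B_r$ misses $\Sigma$, so $x\in\partial B_r$. The convex set $\mathring B_r\cap\Wo$ contains points of $\Omega$ near $y$, so \eqref{eq:conn} gives
\begin{equation}\label{eq:ball}
\mathring B_r\cap\Wo\subset\Omega.
\end{equation}
Set $z=y+r(\nu(x)+\bk)\in\partial B_r$ and $v=z-x$. Since $y\in\Wo$, condition \eqref{eq:bc} yields
\begin{equation}\label{eq:inward}
\ip{v}{\N_i}=\ip{y}{\N_i}+r\ip{\nu(x)+\bk}{\N_i}<0\qquad\text{whenever }x\in P_i.
\end{equation}
Suppose that $v\ne0$. Then $\ip{v}{\nu(x)}>0$, because $z$ is the unique maximum point of $\ip{\cdot}{\nu(x)}$ on $B_r$. By Lemma~\ref{lem:side}, $x+sv\in\Omega'$ for small $s>0$. But this point lies on the open chord from $x$ to $z$, hence in $\mathring B_r$, contrary to \eqref{eq:ball}.

Thus $v=0$, which means that $y=\zeta_\bk(x,r)$. Moreover, \eqref{eq:inward} now shows that $x$ lies on no $P_i$. So $x$ is an interior minimum point on $\Sigma$ of the squared distance to $y+r\bk$. The Hessian of this function at $x$ is $2(g-rh)$. Hence $r\kappa_n(x)\le1$ and $(x,r)\in Z$.

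To finish the case $|\bk|=1$, choose $w\in\Wo$ with $\ip{\bk}{w}\ne0$. The ray $\{y+sw:s>0\}$ stays in $\Wo$ and leaves $\Omega$, so it meets $\Sigma$. If $\ip{\bk}{w}>0$, each point of this ray lies in $B_r$ for large $r$, and the argument above applies. If $\ip{\bk}{w}<0$, then for small $\varepsilon>0$ the vector $\bk+\varepsilon w$ has norm less than $1$ and satisfies \eqref{eq:bc}. Hence $y\in\zeta_{\bk+\varepsilon w}(Z)$, and we let $\varepsilon\to0$, using the compactness of $Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:HK}]
Write $\zeta=\zeta_{\bk_0}$. Its differential sends $\partial_t$ to $-(\nu+\bk_0)$ and a principal direction $e_j$ to $(1-t\kappa_j)e_j$. So its Jacobian is $(1+\ip{\nu}{\bk_0})\prod_j(1-t\kappa_j)$, and every factor is nonnegative on $Z$. Proposition~\ref{prop:cover}, the area formula, the AM-GM inequality and the bound $1/\kappa_n\le n/H$ give
\begin{align*}
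|\Omega|\le|\zeta(Z)|
&\le\int_\Sigma(1+\ip{\nu}{\bk_0})\int_0^{1/\kappa_n}\prod_{j=1}^n(1-t\kappa_j)\rd t\rd A\\
&\le\int_\Sigma(1+\ip{\nu}{\bk_0})\int_0^{n/H}\Bigl(1-\frac{tH}{n}\Bigr)^n\rd t\rd A
=\frac{n}{n+1}\int_\Sigma\frac{1+\ip{\nu}{\bk_0}}{H}\rd A.
\end{align*}
This is \eqref{eq:HK}.

Suppose that equality holds. Then $|\zeta(Z)\setminus\Omega|=0$, and $\kappa_n=H/n$ wherever $\nu\ne-\bk_0$. Such points are dense, since $H>0$ prevents $\nu$ from being constant on an open set. So $\Sigma$ is umbilical and lies on a sphere of radius $R=n/H$. The point
\begin{equation}\label{eq:p}
p=x-R(\nu(x)+\bk_0)
\end{equation}
is then independent of $x\in\Sigma$, and
\begin{equation}\label{eq:pN}
\ip{p}{\N_i}=R(\cos\theta^i-\cos\theta_0^i)\quad\text{on }\Gamma_i.
\end{equation}
As in \cite{JWXZ24}, we observe that $\zeta(Z)$ is the cone over $\Sigma$ with vertex $p$. It has positive volume in every neighborhood of $p$, so $p\in\overline\Omega\subset\W$. Now \eqref{eq:pN} gives $\theta^i\ge\theta_0^i$, and hence $\theta^i\equiv\theta_0^i$.

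Conversely, let $\Sigma$ be a $\vec\theta_0$-capillary spherical cap of radius $R=n/H$, and define $p$ by \eqref{eq:p}. If $\Gamma_i\ne\emptyset$, then $p\in P_i$ by \eqref{eq:pN}. If $\Gamma_i=\emptyset$, then by \eqref{eq:conn} the compact set $\overline\Omega\cap P_i$ is relatively open in the connected unbounded face $\W\cap P_i$, so it is empty. Thus the field $x-p$ has no flux through $\partial\Omega\cap\partial\W$, and the divergence theorem gives
\[
(n+1)|\Omega|=\int_\Sigma\ip{x-p}{\nu}\rd A=n\int_\Sigma\frac{1+\ip{\nu}{\bk_0}}{H}\rd A.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:conn}
The proof of the inequality uses no connectedness of $\Sigma$ or $\Omega$. If equality holds and only $\Omega$ is assumed connected, apply the argument to one component $S$ of $\So$. It gives a cone $C\subset\overline\Omega$ over $\overline S$ whose vertex lies on every $P_i$ that meets $\overline S$. Then $\partial C\subset S\cup\partial\W$ misses $\Omega$, so $\overline\Omega=C$ and $\So=S$.
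\end{remark}

\section{Alexandrov-Type Theorem}\label{sec:4}

In this section $\Sigma$ is a connected manifold with corners and is $\vec\theta_0$-capillary, so that $\ip{\nu+\bk_0}{\N_i}=0$ on $\Gamma_i$. Put $F=1+\ip{\nu}{\bk_0}$, and define the $m$-th mean curvature $H_m$ by
\[
Q(t)=\prod_{j=1}^n(1+t\kappa_j)=\sum_{m=0}^n\binom nm H_mt^m.
\]
The following Minkowski formulas are known \cite{JWXZ}. We include the proof from \cite{MMY}, which builds on \cite{JWXZ,JWXZ23}.

\begin{lemma}\label{lem:Mink}
For $m=1,\dots,n$ we have $\int_\Sigma FH_{m-1}\rd A=\int_\Sigma H_m\ip{x}{\nu}\rd A$.
\end{lemma}

\begin{proof}
The field $X=Fx-\ip{x}{\nu}(\nu+\bk_0)$ is tangent to $\Sigma$, and $\operatorname{div}_\Sigma X=nF-H\ip{x}{\nu}$. Along $\Gamma_i$ it is orthogonal to $\N_i$, hence to the conormal, which is a multiple of the tangential part of $\N_i$. This gives the case $m=1$.

For small $t$ the same computation applies to the immersion $x+t(\nu+\bk_0)$. It maps $\Gamma_i$ into $P_i$, and has normal $\nu$, area element $Q\rd A$ and mean curvature $Q'/Q$. Therefore
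\[
\int_\Sigma\bigl(F\,(nQ-tQ')-Q'\ip{x}{\nu}\bigr)\rd A=0,
\]
and the coefficient of $t^{m-1}$ gives the formula.
\end{proof}

The chord argument, applied from outside, produces an elliptic point.

\begin{lemma}\label{lem:ell}
If $|\bk_0|<1$, then $h$ is positive definite at some point of $\So$.
\end{lemma}

\begin{proof}
Fix $y\in-\Wo$. Among the closed balls $B_r$ of radius $r$ and center $y+r\bk_0$, take the smallest that contains $\overline\Omega$, and let $x\in\overline\Omega\cap\partial B_r$. Since $y\in\mathring B_r$, the points $x+s(x-y)$, $s>0$, lie in $\Wo\setminus B_r\subset\Omega'$. So $x$ is a limit of points of both $\Omega$ and $\Omega'$, and $x\in\Sigma$ by \eqref{eq:conn}.

Set $z=y+r(\nu(x)+\bk_0)$ and $v=x-z$. Then $\ip{v}{\N_i}=-\ip{y}{\N_i}<0$ whenever $x\in P_i$. If $v\neq0$, then $\ip{v}{\nu(x)}<0$, and Lemma~\ref{lem:side} gives $x+sv\in\Omega$ for small $s>0$. But this point lies on the prolongation of a chord, outside $B_r$. Hence $v=0$ and $x\in\So$. The squared distance to $y+r\bk_0$ has a maximum on $\So$ at $x$, so $h\ge g/r$ there.
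\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Alex}]
We follow Ros \cite{Ros}. Let $H_m$ be constant. Lemma~\ref{lem:Mink} and the divergence theorem in $\Omega$ give
\begin{equation}\label{eq:const}
\int_\Sigma FH_{m-1}\rd A=(n+1)H_m|\Omega|.
\end{equation}
The constant $H_m$ is positive. For $m\ge2$ this follows from Lemma~\ref{lem:ell}. For $m=1$ it follows from \eqref{eq:const}, unless $F\equiv0$. In that case $\nu\equiv-\bk_0$, so $\Sigma$ is a compact planar section of $\W$; this forces $L=n+1$ and $|\bk_0|=1$, and is the limiting case described in Remark~\ref{rem:flat}.

Write $H_m=\lambda^m$ with $\lambda>0$. We use the following consequence of G\aa rding's inequalities \cite{Garding} (see \cite{MR}): on a connected hypersurface with an elliptic point and $H_m>0$, one has $H_1\ge H_m^{1/m}$ and $H_{m-1}\ge H_m^{(m-1)/m}$. For $m=1$ both bounds are trivial. Thus $H\ge n\lambda>0$, and by \eqref{eq:const},
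\[
n\int_\Sigma\frac FH\rd A\le\frac1\lambda\int_\Sigma F\rd A\le\frac{1}{\lambda^m}\int_\Sigma FH_{m-1}\rd A=(n+1)|\Omega|.
\]
So equality holds in \eqref{eq:HK}, and $\Sigma$ is a $\vec\theta_0$-capillary spherical cap.
\end{proof}

\begin{remark}\label{rem:flat}
In Corollary~\ref{cor:Alex}, a hyperplane must be counted as a sphere of infinite radius in one situation, namely $L=n+1$, $|\bk_0|=1$ and $H=0$. There a flat simplex with normal $-\bk_0$ may cut off the vertex of $\W$. In all other cases the radius is finite. This does not affect Theorem~\ref{thm:HK}, where $H>0$.
\end{remark}

\end{document}
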